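\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Sharp threshold for INLS with a potential]{The sharp scattering threshold and finite time blow-up for the 3D cubic inhomogeneous NLS with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35P25; 35B44; 35A15}
\keywords{Inhomogeneous NLS; Potential; Ground state; Scattering; Blow-up.}

\begin{document}

\begin{abstract}
We study the equation
$$iu_t+\Delta u-Vu+|x|^{-b}|u|^2u=0,\qquad (t,x)\in\R\times\R^3,\quad 0<b<1,$$
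with no symmetry assumption on the data or on the short range potential $V$. Guo, Wang and Yao proved scattering for radial data and radial repulsive $V$ below the mass-energy of the free ground state. We prove scattering up to a level $e_V(m)$ which, for every nonzero repulsive $V$ and every mass $m$, is strictly higher. For an explicit class of potentials, which may be large or change sign, $e_V(m)$ is the least energy of a standing wave of mass $m$. Below it, every $H^1$ solution then either scatters or blows up in finite time, according to the sign of the virial functional. The blow-up result needs no finite variance and also covers $V=0$. An example shows that this dichotomy fails for general repulsive potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&iu_t-Hu+|x|^{-b}|u|^2u=0,\qquad (t,x)\in\R\times\R^3,\\
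&u(0)=u_0\in H^1(\R^3),
\end{aligned}\right.
\end{equation}
where $0<b<1$ and $H=-\Delta+V$. Unless stated otherwise, $V$ is real and
\begin{equation}\label{A}
V\in K_0\cap L^{3/2},\qquad \|V_-\|_K<4\pi,\qquad |x||\nabla V|\in L^{3/2}.
\end{equation}
Here $\|V\|_K=\sup_x\int|V(y)||x-y|^{-1}dy$, the space $K_0$ is the closure in this norm of the bounded functions of compact support, and $V_-=\min\{V,0\}$. We write $D=x\cdot\nabla$ and call $V$ \emph{repulsive} if $DV\le0$. Put
$$M(f)=\int|f|^2,\quad G(f)=\int|\nabla f|^2,\quad U(f)=\int V|f|^2,\quad P(f)=\int|x|^{-b}|f|^4 .$$
The energy and the virial functional are
$$E=\frac12G+\frac12U-\frac14P,\qquad K(f)=G(f)-\frac12\int DV\,|f|^2-\frac{3+b}4P(f).$$
The flow conserves $M$ and $E$. A global solution \emph{scatters} if there are $\phi_\pm\in H^1$ with $\|u(t)-e^{it\Delta}\phi_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

Let $s_c=(1+b)/2$, let $Q$ be the ground state of $\Delta Q-Q+|x|^{-b}Q^3=0$, and set
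$$\mathcal K=M(Q)^{1-s_c}G(Q)^{s_c},\qquad G_m=(\mathcal K m^{s_c-1})^{1/s_c},\qquad e_0(m)=\frac{s_c}{3+b}\,G_m .$$
Guo, Wang and Yao \cite{GWY} proved scattering when $V$ is radial, repulsive and satisfies \eqref{A}, and $u_0$ is radial with
\begin{equation}\label{old}
E(u_0)<e_0(m),\qquad \|H^{1/2}u_0\|_{L^2}^2<G_m,\qquad m=M(u_0).
\end{equation}
In their notation, the first inequality reads $M(u_0)^{1-s_c}E(u_0)^{s_c}<\mathcal E$, where $\mathcal E$ is the mass-energy of $Q$. They also treated data for which the second inequality is reversed. For nonnegative repulsive potentials with $2V+DV\ge0$, they showed that such a solution either blows up or is unbounded in $H^1$ as $t\to\infty$.

We recall the related work before stating the results. For $V=0$, scattering under \eqref{old} is due to Farah and Guzm\'an \cite{FG} for radial data and $b<1/2$. Symmetry was removed in \cite{MMZ1,CFGM,CC,Mu} by using the decay of $|x|^{-b}$. Dinh \cite{Di} extended \cite{GWY} to other powers, and a Hartree analogue with non-radial data is treated in \cite{GSP}. In these works the threshold is that of the equation without potential.

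For $b=0$ the free threshold is the natural one. Hong \cite{H} proved scattering below it, Miao, Murphy and Zheng \cite{MMZ2} reached it, and Baker, Li and Murphy \cite{BLM} showed that the dichotomy breaks down above it. For $b>0$ and the inverse-square potential, which preserves scaling, the threshold is given by a ground state of the equation with potential; see \cite{CG,MS} and the references there.

On the blow-up side, Bai and Li \cite{BL} removed the assumptions of symmetry and finite variance for $V=0$ and powers at most $1+4/N$ in dimension $N$. This does not include the cubic equation in $\R^3$. Very recently Yang \cite{Y} removed them for $V=0$ and $b=0$ by means of a multiplier adapted to the solution, and Liu and Yang \cite{LY} extended his theorem to the homogeneous equations with $0<s_c\le1/2$.

To define our threshold, we replace repulsivity by the weaker condition
\begin{equation}\label{R}
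\int DV\,|f|^2\le2(1-\delta)G(f)\quad\text{for some $\delta>0$ and all }f\in H^1 .
\end{equation}
Let $f_\lambda(x)=\lambda^{3/2}f(\lambda x)$, so that $\lambda\partial_\lambda E(f_\lambda)=K(f_\lambda)$. For $f\ne0$, this quantity is positive for small $\lambda$ by \eqref{R}, and negative for large $\lambda$. We define
\begin{equation}\label{eV}
\begin{gathered}
\Lambda(f)=\min\{\lambda>0:K(f_\lambda)=0\},\qquad f^*=f_{\Lambda(f)},\\
e_V(m)=\inf\{E(f^*):f\in H^1,\ 0<M(f)\le m\}.
\end{gathered}
\end{equation}
For $V=0$ this is the number $e_0(m)$ above.

\begin{theorem}\label{th1}
Let $0<b<1$ and let $V$ satisfy \eqref{A} and \eqref{R}.

(i) If $0\ne u_0\in H^1$, $E(u_0)<e_V(M(u_0))$ and $\Lambda(u_0)\ge1$, then the solution of \eqref{eq} is global and scatters.

(ii) If $V$ is repulsive and not identically zero, then
$$e_V(m)>e_0(m)\quad\text{for every }m>0,$$
and $\Lambda(u_0)\ge1$ whenever $G(u_0)\le G_{M(u_0)}$. Moreover, $e_V(m)/e_0(m)\to1$ as $m\to0$ and as $m\to\infty$.
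\end{theorem}

\begin{remark}
Repulsive potentials are nonnegative, so Theorem \ref{th1} contains the scattering theorem of \cite{GWY}, without either symmetry assumption. It also covers data of mass $m$ at every energy in $[e_0(m),e_V(m))$. The gain can be arbitrarily large: if $V$ is repulsive and positive, then $e_{aV}(m)\to\infty$ as $a\to\infty$ (Proposition \ref{compare}).
\end{remark}

The second result shows that $e_V(m)$ is optimal and describes all the dynamics below it. It involves the condition
\begin{equation}\label{Hc}
r\mapsto r^{3+b}\Big(DV(r\xi)-\frac1{2r^2}\Big)\ \text{ is nonincreasing on $(0,\infty)$ for a.e. }\xi\in S^2 .
\end{equation}
For smooth $V$ this says that $D^2V+(3+b)DV\le\frac{1+b}{2|x|^2}$. It holds for
$$V=a(1+|Ax|^2)^{-\mu/2},\qquad a\ge0,\quad 2<\mu\le3+b,\quad A\text{ an invertible matrix},$$
and for all small multiples of any real Schwartz function.

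\begin{theorem}\label{th2}
Let $0<b<1$ and let $V$ satisfy \eqref{A}. Suppose that either

(a) $V$ satisfies \eqref{Hc} and $m>0$ is arbitrary, or

(b) $V$ satisfies \eqref{R}, $D^2V\in L^{3/2}$, and $m$ is small in terms of $V$ and $b$.

\noindent Then \eqref{R} holds, and so do the following statements.

(i) There are $\omega>0$ and $0\le\phi\in H^1$ such that
\begin{equation}\label{gs}
H\phi+\omega\phi=|x|^{-b}\phi^3,\qquad M(\phi)=m,\qquad E(\phi)=e_V(m),\qquad\Lambda(\phi)=1 .
\end{equation}
No standing wave of mass $m$ has smaller energy.

(ii) Let $u_0\in H^1$, $M(u_0)=m$ and $E(u_0)<e_V(m)$. If $K(u_0)\ge0$, the solution is global and scatters. If $K(u_0)<0$, it blows up in finite time in both time directions.

Finally, if $V$ is repulsive and $D^2V\in L^{3/2}$, then \eqref{gs} also has a solution for all large $m$.
\end{theorem}

Since $e^{i\omega t}\phi$ does not scatter, the level in Theorem \ref{th1}(i) cannot be raised whenever \eqref{gs} has a solution.

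The blow-up statement comes from a criterion that also allows long range potentials. Let $\mathcal L$ be the union of the spaces $L^{3/2}+L^d$, $3/2\le d<\infty$.

\begin{theorem}\label{th3}
Let $0<b<1$, and instead of \eqref{A} assume only that $V$ and $|x||\nabla V|$ belong to $\mathcal L$. Let $u\in C([0,T);H^1)$ solve \eqref{eq} and conserve $M$ and $E$.

(i) If $\sup_{0\le t<T}K(u(t))<0$, then $T<\infty$.

(ii) In particular, $T<\infty$ if $V\ge0$, $(3+b)V+DV\ge0$, and
\begin{equation}\label{above}
E(u_0)<e_0(m),\qquad\|H^{1/2}u_0\|_{L^2}^2>G_m,\qquad m=M(u_0).
\end{equation}
\end{theorem}

Part (ii) excludes the infinite time alternative left open in \cite{GWY}. It also replaces $2V+DV\ge0$ by a condition that is compatible with \eqref{A}. The price is that we control $|x||\nabla V|$ rather than $DV$, which makes no difference for radial $V$. To our knowledge, Theorem \ref{th3} is new even for $V=0$.

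One might hope that repulsivity alone gives the dichotomy at all masses. This is false.

\begin{proposition}\label{counter}
For each $0<b<1$ there is a radial repulsive $V\in C_c^\infty(\R^3)$ for which \eqref{eq} has a standing wave of negative energy. Its profile satisfies \eqref{above} and $\Lambda<1$.
\end{proposition}

\begin{remark}
Two questions remain open. For a repulsive potential violating \eqref{Hc} and an intermediate mass, we do not know the exact scattering threshold; we only know that it is at least $e_V(m)>e_0(m)$. We also do not treat potentials that violate \eqref{R}.
\end{remark}

Several of our tools are taken from earlier work. The scattering proof follows the scheme of Tao \cite{T} and Dodson and Murphy \cite{DM}, adapted to decaying nonlinearities in \cite{CC,Mu}. The use of dilations at fixed mass goes back to Jeanjean \cite{J}, and second order conditions on $V$ similar to \eqref{Hc} appear in \cite{HI} for $b=0$. Here $E(f_\lambda)$ may have several critical points, and we obtain the coercivity of $K$ from the weak compactness of the potential well. The multiplier in the blow-up proof is Yang's \cite{Y,LY}. His field need not equal $x$ anywhere, while the weight $|x|^{-b}$ and the potential require a field that equals $x$ near the origin. We arrange this by applying his construction to a symmetrized density with a fixed bump added.

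Section 2 contains the local theory, the virial identity and a scattering criterion. Section 3 studies the level $e_V$, and Section 4 the potential well below it. Theorem \ref{th1} is proved in Section 5. Theorems \ref{th3} and \ref{th2} and Proposition \ref{counter} are proved in Section 6.

\textbf{Notations.} We write $A\lesssim B$ for $A\le CB$, $\|\cdot\|_p$ for the $L^p$ norm, $p'$ for the conjugate exponent, and $L^{p,k}$ for the Lorentz spaces. The functionals $E_0$, $K_0$, $\Lambda_0$ are those with $V=0$. We put $F(f)=|x|^{-b}|f|^2f$, and $P_R(f)$ is the part of $P(f)$ coming from $|x|>R$. Since $\bar u(-t)$ is a solution whenever $u$ is, we consider only positive times.

\section{Preliminaries}

We use the sharp Gagliardo--Nirenberg inequality of Farah \cite{F} in the form
\begin{equation}\label{GN}
P(f)\le\frac4{3+b}\,G_m^{-s_c}\,G(f)^{1+s_c}\qquad\text{if }M(f)\le m .
\end{equation}
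Equality holds for the rescalings of $Q$ with mass $m$. If $f\neq0$ gives equality, so does $|f|$. Then $|f|$ solves $(-\Delta+c_1)|f|=c_2F(|f|)$ with $c_1,c_2>0$, and so is positive almost everywhere. We also have
\begin{equation}\label{PR}
P_R(f)\lesssim R^{-b}M(f)^{1/2}G(f)^{3/2}.
\end{equation}

\begin{lemma}\label{weights}
Let $W\in\mathcal L$. The functionals $P$ and $\int W|f|^2$ are weakly sequentially continuous on $H^1$. Moreover, for every $\varepsilon>0$,
$$\int|W||f|^2\le\varepsilon G(f)+C_\varepsilon M(f),\qquad \int_{|x|>R}|W||f|^2\le\varepsilon\|f\|_{H^1}^2\quad\text{for large }R .$$
\end{lemma}

\begin{proof}
Split $W$ into a bounded function of compact support, a small function in $L^{3/2}$ and a small function in $L^\infty$. Then use the Sobolev and Rellich theorems. For $P$, use \eqref{PR} and the fact that $|x|^{-b}\in L^k_{loc}$ for some $k>3$.
\end{proof}

Under \eqref{A}, the following facts are in \cite[Section 2]{H}, where they are derived from \cite{BG,KT}. The operator $H$ is nonnegative with form domain $H^1$, and $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. The Strichartz estimates hold for all admissible pairs $(q,r)$, that is, $2/q+3/r=3/2$ and $2\le r\le6$. For $1<p<3$ one has $\|(1+H)^{1/2}f\|_p\sim\|f\|_{W^{1,p}}$.

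In this section we fix
$$r=\frac{12}{3-b},\qquad q=\frac8{1-b},\qquad p=\frac{24}{11-3b},\qquad a=\frac{16}{1+3b},\qquad\gamma=\frac{3+b}4=1-\frac2q .$$
Then $4<r<6$ and $2<p<3$, the pairs $(2/\gamma,r)$ and $(a,p)$ are admissible, and $2/a+3/q=1/2$. Let $Y=L^{r',2}$. Real interpolation of the dispersive estimate and the embedding $L^{r,2}\subset L^r$ give
\begin{equation}\label{disp}
\|e^{-itH}f\|_r\lesssim|t|^{-\gamma}\|f\|_Y .
\end{equation}

\begin{lemma}\label{nonlinear}
(i) $\|F(f)\|_Y\lesssim\|f\|_r^3$.

(ii) There is $\kappa>0$ such that $\|F(f)\|_1+\|F(f)\|_Y\le C_AP(f)^\kappa$ whenever $\|f\|_{H^1}\le A$.

(iii) $\||x|^{-b}f_1f_2f_3\|_{W^{1,6/5}}\lesssim\sum\|f_i\|_r\|f_j\|_{W^{1,p}}\|f_k\|_{W^{1,p}}$, where the sum is over the permutations of $1,2,3$.
\end{lemma}

\begin{proof}
(i) We have $|x|^{-b}\in L^{3/b,\infty}$, $1/r'=b/3+3/r$ and $L^{r/3}\subset L^{r/3,2}$. Apply H\"older's inequality in Lorentz spaces \cite{O}.

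(ii) By the H\"older and Hardy inequalities,
$$\|F(f)\|_1\le P(f)^{1/4}\||x|^{-3b/4}f\|_2\|f\|_4\le C_AP(f)^{1/4}.$$
With $l=6/(3+2b)$ we also have $\|F(f)\|_l\le\|f/|x|\|_2^b\|f\|_6^{3-b}\le C_A$. Since $1<r'<l$, we conclude by interpolation.

(iii) Let $1/k=1/p-(1-b)/3$. The Hardy and Sobolev inequalities give
$$\||x|^{-b}f\|_k\le\|f/|x|\|_p^b\,\|f\|_{3p/(3-p)}^{1-b}\lesssim\|\nabla f\|_p .$$
Each term to be estimated is bounded by a product $|f_i|\cdot|x|^{-b}|f_j|\cdot(|f_k|+|\nabla f_k|+|f_k|/|x|)$. It remains to note that $1/r+1/k+1/p=5/6$.
\end{proof}

Put $Z(I)=L^a(I;W^{1,p})$. By (iii),
\begin{equation}\label{Z}
\|F(u)\|_{L^2(I;W^{1,6/5})}\lesssim\|u\|_{L^{q/3}(I;L^r)}\|u\|_{Z(I)}^2 ,
\end{equation}
and a similar bound holds for differences. Since $H^1\subset L^r$, the usual contraction argument gives the local theory (see also \cite[Section 2]{GWY}). There is a unique maximal solution, continuous in $H^1$ and locally in $Z$. It conserves $M$ and $E$, and $G(u(t))\to\infty$ at a finite endpoint of its lifespan.

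We turn to the virial identity. For a real vector field $X$ let $J_X(f)=\Im\int\bar f\,X\cdot\nabla f$ and
\begin{align*}
\mathcal V_X(f)={}&\sum_{j,k}\Re\int\partial_jX_k\,\partial_j\bar f\,\partial_kf+\frac14\int\nabla\dv X\cdot\nabla|f|^2-\frac12\int X\cdot\nabla V\,|f|^2\\
&-\frac14\int\Big(\dv X+b\,\frac{X\cdot x}{|x|^2}\Big)|x|^{-b}|f|^4 .
\end{align*}
For $X=x$ this is $K(f)$. We shall also need the marginals
\begin{equation}\label{marg}
\rho_j(y)=\int_{x_j=y}|f|^2,\qquad p_j(y)=\Im\int_{x_j=y}\bar f\,\partial_jf .
\end{equation}
By the Cauchy--Schwarz inequality, $|(\sqrt{\rho_j})'|^2\le\int_{x_j=y}|\partial_jf|^2$. Since $H^1\subset L^\infty_{x_j}L^2$, the maps $f\mapsto\rho_j'$ and $f\mapsto p_j$ are continuous from $H^1$ to $L^1\cap L^2(\R)$.

\begin{lemma}\label{virial}
Let $V$ and $u$ be as in Theorem \ref{th3}. Suppose that $X$ is smooth and bounded with all its derivatives, and that $X(0)=0$. Alternatively, suppose that $X_j=\psi_j(x_j)$, where each $\psi_j$ is odd, bounded and Lipschitz with $\psi_j''\in L^2(\R)$. Then $J_X(u(t))$ is $C^1$ and
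$$\frac d{dt}J_X(u(t))=2\mathcal V_X(u(t)).$$
\end{lemma}

\begin{proof}
The formula is standard, and we justify it at this regularity. Let $X$ be smooth, and put $W=V-|x|^{-b}|u|^2$ and $B=X\cdot\nabla+\frac12\dv X$. If $u_\varepsilon=\eta_\varepsilon*u$ is a spatial mollification, then
$$\frac d{dt}J_X(u_\varepsilon)=2\Re\int\overline{\big(-\Delta u_\varepsilon+\eta_\varepsilon*(Wu)\big)}\,Bu_\varepsilon .$$
After an integration by parts, the Laplacian gives the first two terms of $2\mathcal V_X(u_\varepsilon)$. The function $\min\{|x|,1\}V$ is uniformly locally in $W^{1,3/2}\subset L^3$. Hence $XWu\in L^2$, while $Wu\in H^{-1}$. By Friedrichs' commutator lemma, $X\,\eta_\varepsilon*(Wu)\to XWu$ in $L^2$, boundedly on compact time intervals. So the remaining term tends to $\int W\dv(X|u|^2)$. We integrate this by parts, using the density of $C_c^\infty(\R^3\setminus\{0\})$ in $H^1$, and obtain the last two terms of $2\mathcal V_X(u)$.

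In the second case, $\int\nabla\dv X\cdot\nabla|u|^2=\sum_j\int\psi_j''\rho_j'$. We mollify each $\psi_j$ with an even kernel and pass to the limit in the identity integrated in time.
\end{proof}

\begin{proposition}\label{criterion}
Assume \eqref{A}. Let $u$ be a solution on $[0,\infty)$ which is bounded in $H^1$ and satisfies
\begin{equation}\label{ces}
\lim_{t\to\infty}\frac1t\int_0^tP(u(s))\,ds=0 .
\end{equation}
Then $u$ scatters forward in time.
\end{proposition}

\begin{proof}
\emph{Step 1.} For $t\ge t_0>L$, write $e^{-i(t-t_0)H}u(t_0)=e^{-itH}u_0+v_1+v_2$, where
$$v_1=i\int_0^{t_0-L}e^{-i(t-s)H}F(u(s))\,ds,\qquad v_2=i\int_{t_0-L}^{t_0}e^{-i(t-s)H}F(u(s))\,ds .$$
We show that all three terms can be made small in $L^q([t_0,\infty);L^r)$.

The first belongs to $L^{2/\gamma}L^r\cap L^\infty L^r$, so it is small for large $t_0$. The dispersive estimate and Lemma \ref{nonlinear}(ii) give $\|v_1\|_{L^\infty_{t,x}}\lesssim L^{-1/2}$. Also,
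$$v_1=e^{-i(t-t_0+L)H}u(t_0-L)-e^{-itH}u_0$$
is bounded in every admissible norm. With $\vartheta=(2-b)/3$, the pair $(\vartheta q,\vartheta r)$ is admissible. Hence $\|v_1\|_{L^qL^r}\lesssim L^{-(1-\vartheta)/2}$, and we fix $L$ large.

By \eqref{disp}, the Hardy--Littlewood--Sobolev inequality and Lemma \ref{nonlinear}(ii),
$$\|v_2\|_{L^qL^r}\lesssim\|P(u)^\kappa\|_{L^{q/3}(t_0-L,t_0)} .$$
The function $P(u(t))$ is bounded. By \eqref{ces}, the right side therefore tends to zero along some sequence $t_0\to\infty$.

\emph{Step 2.} Let $y(t)=\|u(t)\|_r$ and $y_0(t)=\|e^{-i(t-t_0)H}u(t_0)\|_r$. By \eqref{disp} and Lemma \ref{nonlinear}(i),
$$y(t)\le y_0(t)+C\int_{t_0}^t(t-s)^{-\gamma}y(s)^3\,ds .$$
On any interval $[t_0,t_1]$, the Hardy--Littlewood--Sobolev inequality now gives
$$\|y\|_q\le\|y_0\|_q+C\|y\|_q^3,\qquad\|y\|_{q/3}\le\|y_0\|_{q/3}+C\|y\|_q^2\|y\|_{q/3}.$$
By Step 1 and continuity in $t_1$, the norm $\|y\|_q$ stays small. Since $q/3>2/\gamma$, we have $y_0\in L^{q/3}$, and so $y\in L^{q/3}(t_0,\infty)$.

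Increase $t_0$ so that this last norm is small. The Strichartz estimates and \eqref{Z} give $\|u\|_Z\le C+C\|y\|_{q/3}\|u\|_Z^2$ on $[t_0,t_1]$. Hence $u\in Z([t_0,\infty))$ and $F(u)\in L^2W^{1,6/5}$. It follows that $e^{itH}u(t)$ converges in $H^1$ to some $\psi$.

\emph{Step 3.} Let $v(t)=e^{-itH}\psi$. Since $Vv\in L^2L^{6/5}$, the function $e^{-it\Delta}v(t)$ converges in $L^2$ to some $\phi_+$. The map $\psi\mapsto\phi_+$ is an $L^2$ isometry which intertwines $e^{-itH}$ and $e^{it\Delta}$. Therefore $G(\phi_+)=\|H^{1/2}\psi\|_2^2$. Since $v(t)\rightharpoonup0$ in $H^1$, Lemma \ref{weights} gives
$$G(v(t))=\|H^{1/2}\psi\|_2^2-U(v(t))\to G(\phi_+).$$
So $e^{-it\Delta}v(t)\to\phi_+$ in $H^1$.
\end{proof}

\section{The threshold and the ground state}

In Sections 3--5 we assume \eqref{A} and \eqref{R}. If $W,DW\in L^{3/2}$, then by density
\begin{equation}\label{dil}
\lambda\partial_\lambda\int W|f_\lambda|^2=-\int DW\,|f_\lambda|^2 .
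\end{equation}
Thus $E(f_\lambda)$ increases from $0$ to $E(f^*)$ as $\lambda$ runs over $(0,\Lambda(f)]$. We also record that
\begin{gather}
K(f)\ge\delta G(f)-\frac{3+b}4P(f),\label{Klow}\\
K(f)=(3+b)E(f)-s_cG(f)-\frac12\int\big((3+b)V+DV\big)|f|^2 .\label{Kid}
\end{gather}
By Lemma \ref{weights}, both $E$ and $K$ are weakly sequentially lower semicontinuous on $H^1$.

\begin{lemma}\label{basic}
(i) $\Lambda$ is lower semicontinuous on $H^1\setminus\{0\}$.

(ii) If $K(f)\ge0$, then $G(f)\le4(3+b)E(f)+CM(f)$.

(iii) If $0<M(f)\le m$ and $K(f)\le P(f)$, then $G(f)\gtrsim G_m$ and $P(f)\gtrsim G_m$.

(iv) Suppose that $M(f^n)\le m$, $\Lambda(f^n)\ge1$, $f^n\rightharpoonup f\ne0$ in $H^1$, and $\Lambda(f)\le1$. Then
$$e_V(m)\le E(f^*)\le\liminf E(f^n).$$
\end{lemma}

\begin{proof}
By \eqref{Klow}, $\Lambda$ is locally bounded away from zero. If $f^n\to f$, every finite limit point of $\Lambda(f^n)$ is a zero of $\lambda\mapsto K(f_\lambda)$. This proves (i). Part (ii) follows from \eqref{Kid} and Lemma \ref{weights}. In (iii), \eqref{Klow} gives $G\lesssim P$, and we apply \eqref{GN}. For (iv), put $\lambda=\Lambda(f)\le1\le\Lambda(f^n)$. Then
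$$E(f_\lambda)\le\liminf E(f^n_\lambda)\le\liminf E(f^n).\qedhere$$
\end{proof}

\begin{lemma}\label{attained}
There is $\phi\ge0$ with $0<M(\phi)\le m$, $\Lambda(\phi)=1$ and $E(\phi)=e_V(m)>0$.
\end{lemma}

\begin{proof}
Take a minimizing sequence with $\Lambda(f^n)=1$. By (ii) and (iii) of Lemma \ref{basic}, a subsequence converges weakly to some $f$ with $P(f)>0$. We have $K(f)\le0$, so $\Lambda(f)\le1$. By (iv), $f^*$ is a minimizer.

Let $g=|f|$. Since $G(g)\le G(f)$, we have $\Lambda(g)\le\Lambda(f)$ and $E(g^*)\le E(f_{\Lambda(g)})\le E(f^*)$. Take $\phi=g^*$.
\end{proof}

We call any such $\phi$ a \emph{minimizer}. It is \emph{transversal} if $K(\phi_\lambda)<0$ for all $\lambda>1$ close to $1$.

\begin{proposition}\label{compare}
Let $V\not\equiv0$ be repulsive. Then Theorem \ref{th1}(ii) holds. If $D^2V\in L^{3/2}$, every minimizer is transversal when $m$ is large. If $V>0$ a.e., then $e_{aV}(m)\to\infty$ as $a\to\infty$.
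\end{proposition}

\begin{proof}
By \eqref{dil}, $U(f_\lambda)$ is nondecreasing in $\lambda$, and it tends to $0$ as $\lambda\to0$. Hence $V\ge0$. Since $K\ge K_0$, we have $\Lambda\ge\Lambda_0$. If $G(u_0)\le G_{M(u_0)}$, then \eqref{GN} gives $K_0(u_0)\ge0$, and so $\Lambda(u_0)\ge\Lambda_0(u_0)\ge1$.

Let $\phi$ be a minimizer and $g=\phi_{\Lambda_0(\phi)}$. Then $K_0(g)=0$, so $P(g)=\frac4{3+b}G(g)$, and \eqref{GN} gives $G(g)\ge G_m$. Since $\Lambda_0(\phi)\le1$,
\begin{equation}\label{comp}
e_V(m)\ge E(g)=\frac{s_c}{3+b}G(g)+\frac12U(g)\ge e_0(m).
\end{equation}
Equality would force equality in \eqref{GN} together with $U(g)=0$. This is impossible, because $g$ would then be positive almost everywhere. So $e_V(m)>e_0(m)$.

Suppose that $V>0$ and that $e_{aV}(m)$ stays bounded along a sequence $a\to\infty$. By \eqref{comp}, the corresponding functions $g$ are bounded in $H^1$ and $\int V|g|^2\to0$. So they tend weakly to zero, which contradicts $P(g)\gtrsim G_m$.

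Now let $m_n\to0$ or $m_n\to\infty$, and put $r_n=m_n^{1/(1+b)}$ and $V_n(x)=r_n^2V(r_nx)$. The map $f\mapsto r_n^{(2-b)/2}f(r_n\cdot)$ divides the mass by $m_n$. It multiplies $E$ and $K$ by $r_n^{1-b}$, provided $V$ is replaced by $V_n$. Hence
$$e_V(m_n)/e_0(m_n)=e_{V_n}(1)/e_0(1).$$
The functions $V_n$ and $DV_n$ tend weakly to zero in $L^{3/2}$, and so does $D^2V_n$ if $D^2V\in L^{3/2}$. Their integrals against $|f|^2$ therefore vanish in the limit, uniformly on compact subsets of $H^1$. We use a subscript $n$ for the functionals built from $V_n$.

Let $g^n\to g$ in $H^1$, where $K_0(g^n)=0$ and $G(g)=G_1$. Then
\begin{equation}\label{klim}
K_n(g^n_\lambda)\to G_1(\lambda^2-\lambda^{3+b})\quad\text{uniformly for }1/2\le\lambda\le2 .
\end{equation}
The convergence is in $C^1$ if $D^2V\in L^{3/2}$. Since $\Lambda_n(g^n)\ge1$, it follows that $\Lambda_n(g^n)\to1$. Apply this to the constant sequence given by the rescaling of $Q$ with $M=1$ and $G=G_1$. We get $\limsup e_{V_n}(1)\le e_0(1)$, so the ratio tends to $1$.

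Finally, let $g^n$ be obtained from a minimizer for $e_{V_n}(1)$ as in \eqref{comp}. Then $G(g^n)\to G_1$ and $P(g^n)\to\frac4{3+b}G_1$. By \eqref{GN}, any weak limit has $M=1$ and $G=G_1$, so a subsequence converges strongly. The $C^1$ convergence in \eqref{klim} shows that $K_n(g^n_\lambda)$ has negative derivative at $\lambda=\Lambda_n(g^n)$ for large $n$. This gives transversality.
\end{proof}

\begin{proposition}\label{wave}
A transversal minimizer satisfies \eqref{gs} for some $\omega>0$.
\end{proposition}

\begin{proof}
Transversality and Lemma \ref{basic}(i) show that $\Lambda$ is continuous at $\phi$. Also, $E(\phi_\lambda)\le E(\phi)$ for $\lambda$ near $1$. Let $h\in H^1$ be real with $\int\phi h<0$. For small $\varepsilon>0$, the function $\phi+\varepsilon h$ has mass less than $m$, and $\lambda=\Lambda(\phi+\varepsilon h)$ tends to $1$ as $\varepsilon\to0$. Thus
$$0\le E((\phi+\varepsilon h)_\lambda)-E(\phi)\le E(\phi_\lambda+\varepsilon h_\lambda)-E(\phi_\lambda)=\varepsilon E'(\phi)h+o(\varepsilon).$$
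So $E'(\phi)\ge0$ on this half-space, which means that $E'(\phi)=-\omega\phi$ with $\omega\ge0$. If $M(\phi)<m$, every real $h$ is allowed and $\omega=0$. It therefore suffices to exclude $\omega=0$.

Suppose that $\omega=0$. Away from the origin, $V-|x|^{-b}\phi^2$ is locally in the Kato class. By Harnack's inequality \cite[Section C.1]{S}, $\phi$ is continuous and positive there, and
$$\Delta\log\phi+|\nabla\log\phi|^2\le|V|.$$
Let $v(r)$ and $w(r)$ be the means of $\log\phi$ and $|V|$ over $|x|=r$. Then $v''+2v'/r+(v')^2\le w$ and $\int_0^\infty rw\,dr\le\|V\|_K$. The function $k=-v'-1/r$ satisfies $k'\ge k^2-w$.

Put $\tilde k=k-\int_r^\infty w$. Wherever $\tilde k>0$ we have $\tilde k'\ge\tilde k^2$. Since $\tilde k$ is finite for all $r>0$, it follows that $\tilde k\le0$. Hence $\int_1^rk\le\|V\|_K$, that is, $re^{v(r)}\ge c>0$ for $r\ge1$. By Jensen's inequality, the mean of $\phi^2$ over $|x|=r$ is at least $c^2r^{-2}$. This contradicts $\phi\in L^2$.
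\end{proof}

\begin{lemma}\label{mono}
Conditions \eqref{A} and \eqref{Hc} imply \eqref{R}. In either case of Theorem \ref{th2}, if $0<M(f)\le m$, then $\lambda^{-3-b}K(f_\lambda)$ is strictly decreasing on $[\Lambda(f),\infty)$.
\end{lemma}

\begin{proof}
(a) Put $W=DV-\frac1{2|x|^2}$. If $W$ is positive at a point of a ray on which \eqref{Hc} holds, then $DV\gtrsim|x|^{-3-b}$ on that ray near the origin. Since $DV\in L^{3/2}$, we conclude that $W\le0$ almost everywhere. The supremum of $\int(DV)_+|f|^2$ over the unit ball of $\dot H^1$ is attained, again because $DV\in L^{3/2}$. By the strict Hardy inequality it is less than $2$, which is \eqref{R}. Next,
$$\frac{K(f_\lambda)}{\lambda^{3+b}}=\frac1{\lambda^{1+b}}\Big(G(f)-\int\frac{|f|^2}{4|x|^2}\Big)-\frac12\int\frac{W(x/\lambda)}{\lambda^{3+b}}|f|^2-\frac{3+b}4P(f).$$
The first term is strictly decreasing in $\lambda$ by Hardy's inequality. The second, with its sign, is nonincreasing by \eqref{Hc}.

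(b) By \eqref{dil} and Lemma \ref{weights},
\begin{align*}
\lambda^{4+b}\partial_\lambda\frac{K(f_\lambda)}{\lambda^{3+b}}&=-(1+b)G(f_\lambda)+\frac12\int\big(D^2V+(3+b)DV\big)|f_\lambda|^2\\
&\le-G(f_\lambda)+Cm .
\end{align*}
For $\lambda\ge\Lambda(f)$, Lemma \ref{basic}(iii) gives $G(f_\lambda)\ge G(f^*)\gtrsim G_m$. Since $G_m\to\infty$ as $m\to0$, the derivative is negative for small $m$.
\end{proof}

\section{Criteria for global well-posedness}

Fix $m>0$ and $0\le e<e_V(m)$. We define the potential well
$$\mathcal W=\{0\}\cup\{f\in H^1:\ 0<M(f)\le m,\ E(f)\le e,\ \Lambda(f)\ge1\}.$$

\begin{proposition}\label{well}
The set $\mathcal W$ is bounded and weakly sequentially compact in $H^1$, and $\Lambda>1$ on $\mathcal W\setminus\{0\}$. A solution that belongs to $\mathcal W$ at one time is global and remains in $\mathcal W$.
\end{proposition}

\begin{proof}
Boundedness is Lemma \ref{basic}(ii). Let $f\neq0$ be a weak limit of elements of $\mathcal W$. Then $M(f)\le m$ and $E(f)\le e$. Since $e<e_V(m)$, Lemma \ref{basic}(iv) forces $\Lambda(f)>1$. This proves the first sentence.

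For a nonzero solution that meets $\mathcal W$, the set of times at which $u(t)\in\mathcal W$ is therefore closed. It is open by Lemma \ref{basic}(i) and the conservation laws. So it is the whole lifespan, and the $H^1$ bound gives global existence.
\end{proof}

\begin{lemma}\label{coercive}
There is $c>0$ with the following property. For every $\varepsilon>0$, all large $R$ and all $f\in\mathcal W$,
$$K(f)-\int_{|x|>R}|\nabla f|^2\ge cP(f)-\varepsilon .$$
\end{lemma}

\begin{proof}
We first claim that $K\ge cP$ on $\mathcal W$ for some $c>0$. Otherwise there are $f^n\in\mathcal W$ with $K(f^n)<P(f^n)/n$. By Lemma \ref{basic}(iii), a subsequence converges weakly to a nonzero $f\in\mathcal W$, and $K(f)\le0$. This contradicts $\Lambda(f)>1$.

Suppose now that the lemma fails with this $c$ for some $\varepsilon>0$, along $R_n\to\infty$ and $f^n\rightharpoonup f\in\mathcal W$. Then $\mathbf 1_{|x|\le R_n}\nabla f^n\rightharpoonup\nabla f$ in $L^2$, and the other terms converge by Lemma \ref{weights}. Hence $K(f)\le cP(f)-\varepsilon$, contrary to the claim.
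\end{proof}

\section{Scattering result}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (ii) is contained in Proposition \ref{compare}. For (i), take $m=M(u_0)$ and $e=E(u_0)$, which is positive because $\Lambda(u_0)\ge1$. By Proposition \ref{well}, the solution is global and stays in $\mathcal W$.

Choose a smooth $\alpha$ with $0\le\alpha'\le1$, such that $\alpha(r)=r$ on $[0,1]$ and $\alpha$ is constant on $[2,\infty)$. Let
$$X(x)=R\,\alpha(|x|/R)\,\frac x{|x|}.$$
The matrix $\nabla X$ is symmetric with eigenvalues in $[0,1]$, and $X=x$ for $|x|\le R$. Also, $\dv X+b\,X\cdot x/|x|^2\le3+b$ and $|\Delta\dv X|\lesssim R^{-2}$. Therefore
$$\mathcal V_X(u)\ge K(u)-\int_{|x|>R}|\nabla u|^2-CR^{-2}m-\frac12\int_{|x|>R}|x||\nabla V||u|^2 .$$
Given $\varepsilon>0$, Lemmas \ref{weights} and \ref{coercive} provide $R$ such that $\mathcal V_X(u(t))\ge cP(u(t))-\varepsilon$ for all $t$. Since $|J_X(u(t))|\lesssim R$, Lemma \ref{virial} gives
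$$\frac ct\int_0^tP(u(s))\,ds\le\frac{CR}t+\varepsilon .$$
Letting $t\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{ces}. Proposition \ref{criterion} completes the proof.
\end{proof}

\section{Blow-up criteria}

The next lemma is a version for even densities of the construction in \cite[Section 2]{Y}; see also \cite{LY}. We include a proof.

\begin{lemma}\label{mult}
Let $N\ge1$. To each even $\rho=g^2$ with $0\le g\in H^1(\R)$ one can assign an odd function $\psi$ with the following properties.

(i) $0\le\psi'\le1$, $\psi'=1$ on $\{\rho\ge1\}$, and $|\psi|\le e^N\|\rho\|_1$.

(ii) $\psi''\in L^2$ and $\|g\psi''\|_2\le CN^{-1}\|g'\|_2$, with an absolute constant $C$.

(iii) Put $\mu(y)=\int_0^y\rho$. If two densities satisfy $\mu_1-\mu_2\in L^2$, then
$$\|\psi_1-\psi_2\|_2\le e^N\|\mu_1-\mu_2\|_2,\qquad\int(\psi_1-\psi_2)(\mu_1-\mu_2)\ge0 .$$
\end{lemma}

\begin{proof}
For $h\in\R$ define
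$$A_h(y)=2\int_0^1(1-s)\rho(y+sh)\,ds,\qquad\rho^*=\sup_hA_h\ge\rho .$$
Since $A_h\le2\|\rho\|_1/|h|$ and $\rho\to0$ at infinity, $\rho^*$ also tends to $0$ at infinity.

\emph{Step 1.} For $\theta>0$ let $q(y)=\theta y^2/2-\int_0^y\mu$. Let $\Gamma$ be the convex envelope of $q$, and put $z=q-\Gamma\ge0$. Taylor's formula gives
$$q(y+h)-q(y)-hq'(y)=\tfrac12h^2\big(\theta-A_h(y)\big).$$
Now $z(y)=0$ exactly when the tangent to $q$ at $y$ lies below $q$. Hence $S=\{z>0\}$ equals $\{\rho^*>\theta\}$, and this open set is bounded. The envelope is affine on each component of $S$, and $\Gamma'=q'$ off $S$. In particular, $q''$ has integral zero over each component. It follows that $\Gamma'$ is Lipschitz and $z''=(\theta-\rho)\mathbf 1_S$.

Put $\psi^\theta=(\mu+z')/\theta$. This function is odd, and its derivative is $1$ on $S$ and $\rho/\theta\le1$ off $S$. Since $z$ has compact support, $|\psi^\theta|\le\|\rho\|_1/\theta$. For two densities,
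$$\int(\psi^\theta_1-\psi^\theta_2)z_1'=-\int\big(1-(\psi^\theta_2)'\big)z_1\le0,$$
and the same holds with the indices exchanged. Adding the two inequalities gives
$$\theta\|\psi^\theta_1-\psi^\theta_2\|_2^2\le\int(\psi^\theta_1-\psi^\theta_2)(\mu_1-\mu_2).$$
Therefore the average
$$\psi=\frac1N\int_{e^{-N}}^1\psi^\theta\,\frac{d\theta}\theta$$
satisfies (i) and (iii).

\emph{Step 2.} Let $\mathcal M$ be the uncentered maximal function of $|g'|$, so that $\|\mathcal M\|_2\lesssim\|g'\|_2$. For $h\ne0$, an integration by parts gives
$$A_h'(y)=\frac2h\int_0^1\big(g(y+sh)-g(y)\big)\big(g(y+sh)+g(y)\big)\,ds .$$
Here $|g(y+sh)-g(y)|\le|h|\mathcal M(y)$ and $\int_0^1\rho(y+sh)\,ds\le2A_{2h}(y)\le2\rho^*(y)$. Thus $|A_h'|\le5\sqrt{\rho^*}\,\mathcal M$ a.e., and this also holds for $h=0$. Taking the supremum over $h$ shows that $\rho^*$ is locally absolutely continuous, with $|(\rho^*)'|\le5\sqrt{\rho^*}\,\mathcal M$.

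Let $\tau=\min\{1,\max\{\rho^*,e^{-N}\}\}$. Computing the integral in $\theta$, we find
$$N\psi'=N+\log\tau+\rho\Big(\frac1\tau-1\Big),\qquad N\psi''=\frac{\tau'}\tau\Big(1-\frac\rho\tau\Big)+\rho'\Big(\frac1\tau-1\Big).$$
So $\psi''=0$ a.e. on $\{\rho^*\ge1\}$. Elsewhere $\rho\le\rho^*\le\tau$, and hence $N|\psi''|\le7\tau^{-1/2}\mathcal M$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Suppose that $K(u(t))\le-\beta<0$ on $[0,T)$. All constants below are independent of $t$.

\emph{Step 1.} A bounded multiplier will not see the term $-\frac b4P$ of $K$ far from the origin. We first show that this loss is harmless: there is $c>0$ such that, for all large $R$,
\begin{equation}\label{neg}
K(u)+\frac b4P_R(u)\le-2c\,(G(u)+1).
\end{equation}
By Lemma \ref{weights} and the conservation laws,
$$K(u)+\frac b4P(u)=3E(u)-\frac12G(u)-\frac12\int(3V+DV)|u|^2\le C-\frac14G(u).$$
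So there is $B$ such that the left side of \eqref{neg} is at most $-(G(u)+1)/8$ whenever $G(u)\ge B$. When $G(u)\le B$, it is at most $-\beta/2$ for large $R$, by \eqref{PR}. This proves \eqref{neg}.

\emph{Step 2.} Let $\rho_j$ and $p_j$ be the marginals \eqref{marg} of $u(t)$. Fix an even $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For $R\ge1$, let $\psi_j(t,\cdot)$ be the function that Lemma \ref{mult} assigns to
$$g_j(y)^2=\rho_j(y)+\rho_j(-y)+\chi(y/R)^2 .$$
Define $X(t)$ by $X_j=\psi_j(t,x_j)$. Then $X=x$ for $|x|\le R$, and everywhere $X\cdot x\ge0$ and $|X-x|\le|x|$. Since $\psi_j'\le1$,
\begin{align*}
\mathcal V_{X(t)}(u)\le{}&K(u)+\frac b4P_R(u)+\frac12\int_{|x|>R}|x||\nabla V||u|^2\\
&+\frac14\sum_j\int|\psi_j''||\rho_j'|\,dy+\frac14\sum_j\int\big(1-\psi_j'(x_j)\big)|x|^{-b}|u|^4 .
\end{align*}
We have $\|g_j'\|_2^2\lesssim G(u)+1$ and $\rho_j\le g_j^2$. By Lemma \ref{mult}(ii), the first sum is therefore $O(N^{-1}(G(u)+1))$.

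In the second sum, $\psi_j'(y)<1$ implies $|y|>R$ and $\rho_j(y)<1$. On each such plane we use the two-dimensional inequality $\|f\|_4^4\lesssim\|f\|_2^2\|\nabla f\|_2^2$. This bounds the sum by $CR^{-b}G(u)$. By \eqref{neg} and Lemma \ref{weights}, we can now fix $R$ and $N$ so large that
\begin{equation}\label{Vneg}
\mathcal V_{X(t)}(u(t))\le-c\,(G(u(t))+1),\qquad0\le t<T .
\end{equation}

\emph{Step 3.} Put $J(t)=J_{X(t)}(u(t))$ and $\tilde p_j(t,y)=p_j(t,y)-p_j(t,-y)$. Since $\psi_j$ is odd, $J=\frac12\sum_j\int\psi_j\tilde p_j$. Let $\mu_j=\int_0^yg_j^2$. The continuity equation $\partial_t\rho_j=-2\partial_yp_j$ gives, for $\sigma>0$,
$$\mu_j(t+\sigma)-\mu_j(t)=-2\int_t^{t+\sigma}\tilde p_j(s)\,ds=-2\sigma\,\tilde p_j(t+\sigma)+o(\sigma)\quad\text{in }L^2(\R).$$
By Lemma \ref{mult}(iii), $\|\psi_j(t+\sigma)-\psi_j(t)\|_2=O(\sigma)$ locally uniformly in $t$, so $J$ is continuous. The same lemma gives
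$$\int\big(\psi_j(t+\sigma)-\psi_j(t)\big)\tilde p_j(t+\sigma)\,dy\le o(\sigma).$$
We apply Lemma \ref{virial} to the frozen field $X(t)$ and obtain
\begin{align*}
J(t+\sigma)-J(t)&\le J_{X(t)}(u(t+\sigma))-J_{X(t)}(u(t))+o(\sigma)\\
&=2\sigma\,\mathcal V_{X(t)}(u(t))+o(\sigma).
\end{align*}
By Lemma \ref{mult}(i), $X(t)$ is bounded uniformly in $t$, so $J^2\lesssim G(u)$. Together with \eqref{Vneg}, this shows that the upper right derivative of $J$ is at most $-c'(1+J^2)$ for some $c'>0$. Hence $\arctan J(t)+c't$ is nonincreasing, and $T\le\pi/c'$.

(ii) If $M(f)=m$ and $G(f)\le G_m\le G(f)+U(f)$, then \eqref{GN} gives
$$E(f)\ge\frac12G_m-\frac1{3+b}G_m=e_0(m).$$
So \eqref{above} implies that $G(u_0)>G_m$. Since $U\ge0$, it also implies that $G(u(t))$ never equals $G_m$. Hence $G(u(t))>G_m$ for all $t$. The identity \eqref{Kid} now gives
$$K(u(t))\le(3+b)\big(E(u_0)-e_0(m)\big)<0,$$
and (i) applies.
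\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{mono}, every minimizer is transversal. So Lemma \ref{attained} and Proposition \ref{wave} give \eqref{gs}. The last assertion of the theorem follows in the same way from Proposition \ref{compare}.

For $0<M(f)\le m$, Lemma \ref{mono} also shows that $K(f)\ge0$ if and only if $\Lambda(f)\ge1$. The scattering statement is thus Theorem \ref{th1}(i). If $K(f)<0$, then $K(f_\lambda)\ge\lambda^{3+b}K(f)$ for $\Lambda(f)\le\lambda\le1$. Therefore
$$E(f)-e_V(m)\ge E(f)-E(f^*)=\int_{\Lambda(f)}^1K(f_\lambda)\,\frac{d\lambda}\lambda\ge\frac{K(f)}{3+b}.$$
If $K(u_0)<0$, continuity now gives $K(u(t))\le(3+b)(E(u_0)-e_V(m))<0$ throughout the lifespan. By Theorem \ref{th3}(i), the solution blows up in finite time. Finally, a standing wave of mass $m$ neither scatters nor blows up, so its energy is at least $e_V(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
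Let $V_1$ be smooth, radial and nonincreasing, positive for $|x|<1$ and zero for $|x|\ge1$. We take $V=aV_1$ with $a$ large. Fix a radial $g\in C_c^\infty(\{|x|>1\})$ with $E_0(g)<0$, and let $m=M(g)$. For radial $f$ we have $|x|^2|f(x)|^2\lesssim\|f\|_2\|\nabla f\|_2$. Hence we can choose $B>G(g)$, independent of $a$, such that $P_1(f)\le B$ on the set
$$\mathcal B=\{f\in H^1\text{ real and radial}:\ M(f)\le m,\ G(f)\le B\}.$$
This set is weakly compact, so $E$ has a minimizer $\phi^a$ on it. We have $E(\phi^a)\le E_0(g)<0$, and thus
$$G(\phi^a)+a\int V_1|\phi^a|^2<\frac12P(\phi^a)\le C ,$$
with $C$ independent of $a$. As $a\to\infty$, every weak limit of $\phi^a$ vanishes on the unit ball. By Rellich's theorem, $P(\phi^a)-P_1(\phi^a)\to0$. Hence $G(\phi^a)\le B/2+o(1)$, and the constraint on $G$ is inactive for large $a$.

The Lagrange multiplier rule gives $H\phi^a+\omega\phi^a=F(\phi^a)$ for some real $\omega$. This holds first against radial test functions, and then against all test functions by averaging over rotations. So $e^{i\omega t}\phi^a$ is a standing wave of negative energy. The energy is positive when $\Lambda\ge1$, and by \eqref{GN} it is also positive when $G\le G_{M(\phi^a)}$. Hence $\Lambda(\phi^a)<1$, and \eqref{above} holds for $u_0=\phi^a$.
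\end{proof}

\end{document}
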